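\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\E}{\mathbf{E}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\tE}{\widehat{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
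\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Sharp vanishing lines in the $K(n)$-local category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every height $n$ and prime $p$, and for every closed subgroup $G$ of the Morava stabilizer group, we show that the descent exponent of $E_n^{hG}\to E_n$ equals the dimension of $G$ plus the length of the differential that kills the unit in the Farrell--Tate spectral sequence. For $p$ odd and $n=p-1$ this determines the exponent for every $G$. For the $K(n)$-local sphere it is $3n^2+1$.

We then prove that the vanishing line of Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang on the $E_{2n^2+2}$-page is sharp for the sphere itself at all odd primes, which they left open for $p>3$. The proof combines duality in Farrell--Tate cohomology with \'etale Chern classes.
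\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nearly everything known about the $K(n)$-local category comes from descent along the map from the local sphere to Lubin--Tate theory $\E=E_n$. For a closed subgroup $G$ of the Morava stabilizer group $\GG$, descent takes the form of the spectral sequence
\begin{equation}\label{eq:hfp}
E_2^{s,t}(G)=H^s(G,\E_t)\Longrightarrow \pi_{t-s}\E^{hG}
\end{equation}
of Devinatz and Hopkins \cite{DH}. Its $E_2$-page can be nonzero in arbitrarily high filtration, but a horizontal vanishing line always appears on a later page. The height of this line limits the number of obstructions in any descent problem. In particular, it limits the length of the descent filtration on the group $\kappa_n$ of exotic invertible $K(n)$-local spectra.

The best line that works for all modules is measured by the \emph{descent exponent} \cite{Mathew,MNN}. Let $I$ be the fiber of $\E^{hG}\to\E$ in the category of $K(n)$-local $\E^{hG}$-modules, and put
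\[ e(G)=\min\{\,m : I^{\otimes m}\to \E^{hG}\text{ is null}\,\}. \]
Thus $e(G)-1$ is the largest Adams filtration of a nonzero map of modules. The Hopkins--Ravenel theorem implies that $e(G)$ is finite, but gives no value for it. The closest explicit results are the following.
\begin{itemize}
\item If $p-1$ does not divide $n$, then $E_2^{s,*}(\GG)=0$ for $s>n^2$, by work of Lazard and Morava.
\item For $p=3$ and $n=2$, Goerss, Henn, Mahowald and Rezk \cite[Section 4]{GHMR} show that $E_{10}^{s,*}(\GG)$ vanishes for $s\geq 13$ and not for $s=12$.
\item For $p$ odd and $n=p-1$, Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang \cite[Theorem A]{BLLLSZ} show that $E_{2n^2+2}^{s,*}(G)=0$ for $s\geq 2n^2+\dim G+1$, when $G$ is $\GG$ or the normalizer $N$ of a subgroup of order $p$. They point out that their method does not decide whether this is sharp for $p>3$.
\item For $p=2$ and $G$ finite, Duan, Li and Shi \cite{DLS} give explicit vanishing lines at all heights.
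\end{itemize}

We construct a Farrell--Tate spectral sequence $\tE_*(G)$, with $\tE_2^{s,t}(G)=\tH^s(G,\E_t)$, for every closed subgroup $G$. It plays the role of the $\beta$-inverted spectral sequence of \cite{GHMR,BLLLSZ}. Let $r(G)$ be the least $r\geq1$ with $\tE_{r+1}(G)=0$.

\begin{theoremA}[Theorem~\ref{thm:exponent}]
For every prime $p$, every height $n$ and every closed subgroup $G\subseteq\GG$,
\[ e(G)=\dim G+r(G). \]
\end{theoremA}

The inequality $\leq$ adapts the comparison argument of \cite{BLLLSZ}. The point of the theorem is that this comparison loses nothing. It follows that $e(G)\geq e(H)+\dim G-\dim H$ for all closed $H\subseteq G$, so that $e(\GG)\geq n^2+e(F)$ for every finite subgroup $F$. When $p$ is odd, $p-1$ divides $n$ and $p$ does not, equality holds for the pair $N\subset\GG$. See Corollary~\ref{cor:subgroups}.

Theorem A produces a nonzero map of maximal filtration between two modules, but it says nothing about the spectral sequence of the unit. At height $p-1$ we treat the unit as well.

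\begin{theoremB}[Corollary~\ref{cor:p-1} and Theorem~\ref{thm:sharp}]
Let $p$ be odd and $n=p-1$.
\begin{enumerate}
\item For a closed subgroup $G\subseteq \GG$, the exponent $e(G)$ is $2n^2+\dim G+1$ if $G$ has an element of order $p$, and $\dim G+1$ otherwise. The largest filtration of a nonzero element of $\pi_*L_{K(n)}X$, as $X$ ranges over finite spectra, is exactly $3n^2$.
\item For every integer $w\equiv 1 \pmod{p^2}$,
\[ E_{2n^2+2}^{\,3n^2,\;2n^2+2(p^n-1)w}(\GG)\neq0 . \]
\item $E_\infty^{\,2n^2+n,\,*}(N)\neq0$.
\end{enumerate}
In particular, both vanishing lines of \cite[Theorem A]{BLLLSZ} are sharp.
\end{theoremB}

To prove (2) we must find a class in $\tH^{n^2-1}(\GG,\E_t)$ that supports the long Tate differential and does not come from ordinary cohomology, even modulo boundaries. Duality supplies a linear functional that vanishes on ordinary cohomology. The difficulty is to see that it also vanishes on boundaries. We identify the functional by constructing enough classes in its kernel, as K\"unneth components of Chern classes over $\QQ_p(\zeta_p)$. This way of producing group cohomology goes back to Grothendieck, Quillen and Soul\'e \cite{Grothendieck,Quillen,Soule}.

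\begin{remark}
For $p=3$ the classes in (2) lie in $E_{10}^{12,\,24+144j}$. These bidegrees are among those found in \cite{GHMR} using explicit height two calculations.
\end{remark}

\begin{remark}
These results fall short of a computation of $\kappa_n$; they only bound its filtration (Corollary~\ref{cor:kappa}). We do not evaluate $r(\GG)$ at the higher multiples of $p-1$. We also do not decide whether the classes in (2) are hit by still longer differentials. So filtration $3n^2$ is shown to occur on the $E_\infty$-page for some finite spectrum, and on the $E_{2n^2+2}$-page for the sphere.
\end{remark}

\subsection*{Conventions}
We write $k=\FF_{p^n}$ and $\E_t=\pi_t\E$, and $\mm$ for the maximal ideal of $\E_0$. The small stabilizer group is $\SS=\cO_\DD^\times$, where $\DD$ is the division algebra of invariant $1/n$ over $\QQ_p$. Cohomology of profinite groups is continuous, and $C(-,-)$ denotes continuous functions. Once $G$ is fixed, we put $d=\dim G$ and work with $K(n)$-local $\E^{hG}$-modules, with unit $\one$, tensor product $\otimes$ and mapping spectra $\map$.

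\section{Background on descent and Farrell--Tate cohomology}\label{sec:background}

Fix a closed subgroup $G\subseteq\GG$. Choose a torsion-free open normal pro-$p$ subgroup $U$ of $G$, and put $Q=G/U$.

\subsection{Galois descent}
The map $\one\to\E^{hU}$ is a faithful $Q$-Galois extension, and $\pi_*\E^{\otimes (j+1)}\cong C(G^j,\E_*)$. Moreover $\one\simeq\Tot\E^{\otimes(\bullet+1)}$, and the spectral sequence of this totalization is \eqref{eq:hfp}. See \cite{DH}, \cite[Theorem 5.4.4]{Rognes} and \cite{Mathew}.

We call a module $Y$ \emph{flat} if the $\E$-module $\E\otimes Y$ is the $K(n)$-localization of a sum of copies of $\E$. In that case
\[ M_t(Y)=\pi_t\map(Y,\E) \]
is a product of copies of $\E_t$, and is a profinite $G$-module. The modules $\one$, $\E$ and $\E/\one$ are flat, and so are tensor products of flat modules. Dualizing $\pi_*(\E\otimes\E)\cong C(G,\E_*)$ gives
\begin{equation}\label{eq:induced}
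M_t(\E\otimes Y)\cong\ZZ_p[\![G]\!]\,\widehat\otimes\, M_t(Y),
\end{equation}
with the diagonal action. This module is induced from the trivial subgroup.

\subsection{Farrell--Tate cohomology}
By theorems of Lazard and Serre, $U$ is a Poincar\'e duality group of dimension $d$ \cite{Lazard,SW}. For a profinite $\ZZ_p[\![G]\!]$-module $M$ this gives $H^s(U,M)\cong H_{d-s}(U,M\otimes\omega)$, where $\omega$ is the orientation character. Hence $H^s(U,M)=0$ for $s>d$. If $P$ is induced from the trivial subgroup, then
\begin{equation}\label{eq:PD}
H^s(U,P)=0\ \text{ for } s\neq d,\qquad H^d(U,P)\text{ is an induced $Q$-module.}
\end{equation}
In particular $H^s(G,P)=0$ for $s<d$.

We use the Tate hypercohomology of $Q$ as a model for Farrell--Tate cohomology:
\[ \tH^*(G,M)=\tH^*\bigl(Q,R\Gamma(U,M)\bigr). \]
This cohomological functor vanishes on induced modules and agrees with $H^s(G,-)$ for $s>d$. By dimension shifting it is the theory of \cite{Scheiderer,Symonds}, compatibly with restriction to closed subgroups.

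\begin{theorem}[{\cite[Theorem 1.3]{Symonds}}]\label{thm:symonds}
Suppose that $G$ contains no $C_p\times C_p$. Then restriction is an isomorphism
\[ \tH^*(G,M)\cong\prod_C\tH^*(N_G(C),M), \]
where $C$ runs over the finitely many conjugacy classes of subgroups of order $p$.
\end{theorem}

\section{The Farrell--Tate spectral sequence}

For a decreasingly filtered spectrum $F$, write $\tau\colon F^{t+1}\to F^t$ for the structure map and $\gr^tF$ for its cofiber. We call $F$ complete if $\lim F^t=0$. An element of $\pi_aF^t$ has \emph{filtration} $s=t-a$, so $\tau$ lowers filtration by one.

We index the spectral sequence of $F$ by $E_2^{s,t}=\pi_{t-s}\gr^tF$. A class survives to $E_{r+1}$ if its boundary in $\pi_*F^{t+1}$ is divisible by $\tau^{r-1}$. It is zero on $E_{r+1}$ if it lifts to an element of $\pi_*F^t$ killed by $\tau^{r-1}$.

\begin{construction}
For a flat module $Y$, apply Whitehead covers levelwise and define
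\[ F_U^t(Y)=\Tot\,\tau_{\geq t}\map\bigl(Y,\E^{hU}\otimes\E^{\otimes(\bullet+1)}\bigr). \]
This is a complete filtered spectrum, on which $Q$ acts through $\E^{hU}$. Put
\[ F(Y)=F_U(Y)^{hQ},\qquad T(Y)=F_U(Y)^{tQ}, \]
where both constructions are applied to each $F_U^t$.

In cosimplicial degree $j$ the homotopy groups are $C(Q\times G^j,M_t(Y))$. By Shapiro's lemma, $\pi_{t-s}\gr^tF_U(Y)=H^s(U,M_t(Y))$. These cosimplicial terms are coinduced $Q$-modules, so
\[ F^t(Y)\simeq\Tot\,\tau_{\geq t}\map(Y,\E^{\otimes(\bullet+1)}). \]
Thus $F(Y)$ has colimit $\map(Y,\one)$ and $E_2$-page $H^s(G,M_t(Y))$. For $Y=\one$ its spectral sequence is \eqref{eq:hfp}, by d\'ecalage \cite[Section 6]{Levine}. The $E_2$-page of $T(Y)$ is $\tH^s(G,M_t(Y))$.
\end{construction}

Whitehead towers and the Tate construction \cite[Theorem I.3.1]{NS} are lax symmetric monoidal. So $F(\one)\to T(\one)$ is a map of filtered commutative rings, and $T(Y)$ is a $T(\one)$-module. If $H\subseteq G$ is closed, using $U\cap H$ for $H$ gives restriction maps of filtered rings.

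\begin{lemma}\label{lem:compare}
The filtered spectrum $T(Y)$ is complete, and $\pi_aF^t(Y)\to\pi_aT^t(Y)$ is an isomorphism in filtrations $t-a>d$.
\end{lemma}
\begin{proof}
The spectrum $\gr^tF_U(Y)$ has no homotopy below degree $t-d$. By completeness the same holds for $F_U^t(Y)$, and hence for $F^t_U(Y)_{hQ}$. In particular these homotopy orbits form a complete filtered spectrum. Both claims follow from the norm cofiber sequence $F_U(Y)_{hQ}\to F(Y)\to T(Y)$.
\end{proof}

\begin{definition}
The \emph{Farrell--Tate spectral sequence} $\tE_*(G)$ is the spectral sequence of $T(\one)$. We let $r(G)$ be the least $r\geq1$ such that $\tE_{r+1}(G)=0$.
\end{definition}

Theorem~\ref{thm:exponent} will show that $r(G)$ is finite and independent of $U$.

\begin{lemma}\label{lem:torsion}
We have $r\geq r(G)$ if and only if $\tau^{r-1}\cdot1=0$ in $\pi_0T^{1-r}(\one)$.
\end{lemma}
\begin{proof}
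If $\tau^{r-1}\cdot 1=0$, then $\tau^{r-1}$ kills all homotopy groups of $T(\one)$, and so $\tE_{r+1}=0$. Conversely, if $1$ is zero on $\tE_{r+1}$, it lifts to some $y\in\pi_0T^0(\one)$ with $\tau^{r-1}y=0$. Multiplication by $y$ is an equivalence on the associated graded. By completeness $y$ is a unit.
\end{proof}

\begin{proposition}\label{prop:line}
Let $r=r(G)$ and let $Y$ be flat. Then $\tau^{r-1}$ kills every element of $\pi_*F^*(Y)$ of filtration at least $d+r$. The spectral sequence of $F(Y)$ has $E_{r+1}^{s,*}=0$ for $s\geq d+r$.
\end{proposition}
\begin{proof}
If $y$ has filtration at least $d+r$, then $\tau^{r-1}y$ has filtration greater than $d$. It maps to zero in $T(Y)$ by Lemma~\ref{lem:torsion}, so it is zero by Lemma~\ref{lem:compare}.

Suppose that $x\in E_2^{s,t}$ survives to $E_{r+1}$, with $s\geq d+r$. Its boundary is $\tau^{r-1}$ times an element of filtration greater than $s$, and therefore vanishes. So $x$ lifts to $F^t(Y)$, and the lift is killed by $\tau^{r-1}$.
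\end{proof}

\section{Computing the descent exponent}

The idea is to use the powers of $I$ as test objects. Their Farrell--Tate spectral sequences are shifts of $\tE_*(G)$. Their ordinary spectral sequences are zero below filtration $d$, which leaves no room for extra differentials.

\begin{theorem}\label{thm:exponent}
For every closed subgroup $G\subseteq\GG$ we have $e(G)=d+r(G)$.
\end{theorem}
\begin{proof}
Put $Y_m=(\E/\one)^{\otimes m}=\Sigma^mI^{\otimes m}$. The cofiber sequence $Y_m\to\E\otimes Y_m\to Y_{m+1}$ splits after tensoring with $\E$. It therefore gives short exact sequences of homotopy groups in each cosimplicial degree, and hence a $Q$-equivariant cofiber sequence
\[ F_U(Y_{m+1})\to F_U(\E\otimes Y_m)\to F_U(Y_m). \]
Composing the boundary maps gives $F(\one)\to\Sigma^mF(Y_m)$ and $T(\one)\to\Sigma^mT(Y_m)$. Let
\[ y_m\in\pi_{-m}F^0(Y_m) \]
be the image of $1$. It has filtration $m$. Its image in the colimit $\pi_{-m}\map(Y_m,\one)$ is, up to sign, the canonical map $I^{\otimes m}\to\one$. So that map is null exactly when some power of $\tau$ kills $y_m$.

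By \eqref{eq:induced} and \eqref{eq:PD}, each $\gr^tF_U(\E\otimes Y_m)$ is an Eilenberg--Mac Lane spectrum on an induced $Q$-module. Hence $T(\E\otimes Y_m)$ has zero associated graded, and it vanishes by completeness. We conclude that
\begin{equation}\label{eq:shift}
T(\one)\xrightarrow{\ \simeq\ }\Sigma^mT(Y_m).
\end{equation}

Next, $H^s(G,M_t(\E\otimes Y_m))=0$ for $s<d$. The connecting homomorphism
\begin{equation}\label{eq:connecting}
H^{s-1}(G,M_t(Y_m))\to H^{s}(G,M_t(Y_{m+1}))
\end{equation}
is therefore surjective for $s<d$ and injective for $s\leq d$. By induction, $H^s(G,M_t(Y_m))=0$ for $s<\min(m,d)$. The kernel of $\tau\colon\pi_aF^{t+1}(Y_m)\to\pi_aF^t(Y_m)$ is a quotient of $H^{t-a-1}(G,M_t(Y_m))$. Thus, for $m\geq d$,
\begin{equation}\label{eq:injective}
\tau\text{ is injective on elements of }\pi_*F^*(Y_m)\text{ of filtration at most }d+1.
\end{equation}

Take $m=d$. The image of $y_d$ in $H^d(G,M_0(Y_d))$ is obtained from $1$ by $d$ of the injections \eqref{eq:connecting}. So $y_d\neq0$, and by \eqref{eq:injective} no power of $\tau$ kills it. Hence $e(G)>d$.

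Now take $m>d$. The element $\tau^{m-d-1}y_m$ has filtration $d+1$. By \eqref{eq:injective}, the map $I^{\otimes m}\to\one$ is null if and only if this element is zero. By Lemma~\ref{lem:compare} and \eqref{eq:shift}, that happens if and only if $\tau^{m-d-1}\cdot1=0$ in $T(\one)$. By Lemma~\ref{lem:torsion}, this means $m\geq d+r(G)$.
\end{proof}

\begin{corollary}\label{cor:subgroups}
Let $H\subseteq G$ be closed subgroups of $\GG$.
\begin{enumerate}
\item $e(G)-\dim G\geq e(H)-\dim H$.
\item If $G$ contains $C_p$ but not $C_p\times C_p$, then equality holds for $H=N_G(C)$, for some subgroup $C$ of order $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Restriction is a map of filtered rings, so $r(H)\leq r(G)$ by Lemma~\ref{lem:torsion}. In case (2), Theorem~\ref{thm:symonds} and completeness identify the ring $T(\one)$ for $G$ with the product of those for the groups $N_G(C)$. So $r(G)=\max_Cr(N_G(C))$.
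\end{proof}

\begin{corollary}\label{cor:finite}
The largest $\E$-Adams filtration of a nonzero element of $\pi_*L_{K(n)}X$, as $X$ ranges over finite spectra, is $n^2+r(\GG)-1$.
\end{corollary}
\begin{proof}
Put $m=e(\GG)-1$. No nonzero element has filtration greater than $m$, and the map $I^{\otimes m}\to L_{K(n)}S^0$ is nonzero. Its target is a Brown--Comenetz dual \cite[Theorem 10.2]{HS}, so it receives no nonzero phantom maps. Hence some composite $Z\to I^{\otimes m}\to L_{K(n)}S^0$ with $Z$ finite is nonzero. Take $X$ to be the Spanier--Whitehead dual of $Z$.
\end{proof}

Recall that $X\in\kappa_n$ lies in the stage $\kappa_{n,s}$ of the descent filtration if an invariant generator of its Morava module survives to the $E_s$-page \cite[Section 3.3]{BBGHPS}.

\begin{corollary}\label{cor:kappa}
At every height and prime, $\kappa_{n,s}=0$ for $s\geq n^2+r(\GG)$.
\end{corollary}
\begin{proof}
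Let $X\in\kappa_{n,s}$ and apply Proposition~\ref{prop:line} to $Y=X^{-1}$. The boundary of the generator is $\tau^{s-2}$ times an element of filtration $s$. Since $s-2\geq r(\GG)-1$, it vanishes. The generator therefore lifts to a map $L_{K(n)}S^0\to X$, which is an equivalence.
\end{proof}

At height $p-1$, for $p\geq5$, \cite[Theorem B]{BLLLSZ} gives a better bound on this filtration.

\section{Farrell--Tate cohomology at height \texorpdfstring{$p-1$}{p-1}}

\textbf{From now on $p$ is odd and $n=p-1$.} Let $\alpha$, $\beta$ and $\gamma$ be the images in $H^*(\GG,\E_*)$ of the Adams--Novikov classes $\alpha_1$, $\beta_1$ and $\beta_{p/p}$. Their bidegrees are $(1,2n)$, $(2,2pn)$ and $(2,2p^2n)$. We use the following known facts.
\begin{itemize}
\item The classes $\alpha$ and $\beta$ are permanent cycles, and $d_{2n+1}(\gamma)=\alpha\beta^p$ up to a unit (Toda; see \cite{Ravenel}).
\item Modulo $(p,v_1)$ and up to sign, $\alpha_1$ is represented by $t_1$, and $\beta_{p^i/p^i}$ by $\sum_{0<j<p}\frac1p\binom pj\,t_1^{jp^i}\otimes t_1^{(p-j)p^i}$ \cite{Ravenel}.
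\item $\tH^*(C_p,\E_*)=k[\alpha,\beta^{\pm1},\delta^{\pm1}]/(\alpha^2)$ with $|\delta|=(0,2p)$, and $r(C_p)=2n^2+1$ (Hopkins--Miller; see \cite{Nave} and \cite[Section 4]{BLLLSZ}).
\item The class $\beta$ is invertible in $\tH^*(\GG,\E_*)$ \cite[Theorem 1.1]{Symonds}.
\end{itemize}

\begin{corollary}\label{cor:p-1}
If $G$ has an element of order $p$, then $r(G)=2n^2+1$ and $e(G)=2n^2+\dim G+1$. Otherwise $e(G)=\dim G+1$.
\end{corollary}
\begin{proof}
By \cite[Theorem A]{BLLLSZ}, a power of $\beta$ is zero in $E_{2n^2+2}(\GG)$. As $\beta$ is an invertible permanent cycle in $\tE_*(\GG)$, this gives $r(\GG)\leq 2n^2+1$. If $C_p\subseteq G$, then $r(C_p)\leq r(G)\leq r(\GG)$. If $G$ has no element of order $p$, its Farrell--Tate cohomology vanishes and $r(G)=1$. Now apply Theorem~\ref{thm:exponent}.
\end{proof}

With Corollary~\ref{cor:finite}, this proves Theorem B(1). The rest of the paper concerns the unit.

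\subsection{Restriction to the centralizer}
Let $K=\QQ_p(\zeta_p)\subset\DD$. It is a totally ramified maximal subfield; let $\pi$ be a uniformizer and $\Gamma=\Gal(K/\QQ_p)$. Every subgroup of order $p$ of $\GG$ is conjugate under $\SS$ to $C_p=\langle\zeta_p\rangle$. Both $N$ and $N\cap\SS$ normalize $K$, and both induce all of $\Gamma$ on it. They contain
\[ A=1+\pi\cO_K=C_p\times A',\qquad A'=1+\pi^2\cO_K, \]
as a normal subgroup of index prime to $p$. The group $A'\cong\ZZ_p^n$ is the regular representation of $\Gamma$. See \cite[Section 3.6]{Henn}. Theorem~\ref{thm:symonds} gives
\begin{equation}\label{eq:invariants}
\tH^*(\GG,\E_t)=\tH^*(A,\E_t)^N,\qquad \tH^*(\SS,\FF_p)=\tH^*(A,\FF_p)^\Gamma .
\end{equation}

Let $h\in H^1(A,\FF_p)$ be a character with kernel $A'$, and let $b\in H^2(A,\ZZ_p)$ be its Bockstein. The group $\Gamma$ acts on $h$ and on $b$ by the same faithful character. We can therefore choose a basis $y_1,\dots,y_n$ of $\Hom(A,\ZZ_p)$, consisting of $\Gamma$-eigenvectors, such that each $y_ib^{i-1}$ is invariant. Then
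\[ H^*(A,\FF_p)=\FF_p[b]\otimes\Lambda(h,y_1,\dots,y_n), \]
and $\tH^*(A,\FF_p)$ is obtained by inverting $b$. Put $x_i=y_ib^{i-1}$, $x'=hb^{n-1}$ and $c=b^n$. Taking invariants, we get
\begin{equation}\label{eq:tateS}
\tH^*(\SS,\FF_p)=\FF_p[c^{\pm1}]\otimes\Lambda(x',x_1,\dots,x_n),
\end{equation}
with $|c|=2n$, $|x'|=2n-1$ and $|x_i|=2i-1$.

\subsection{Chern classes}

\begin{lemma}\label{lem:chern}
The classes $c,x',x_1,\dots,x_n$ come from $H^*(\SS,\FF_p)$.
\end{lemma}
\begin{proof}
We first define continuous Chern classes. For a profinite set $S$, the fibers of $\Spec C(S,K)\to S$ are the spectra of the rings of germs of continuous functions. These rings are local with residue field $K$. They are henselian, because simple roots of a polynomial vary continuously with its coefficients. \'Etale cohomology commutes with filtered colimits of rings. So the inclusion of the locally constant functions in $C(S,K)$ induces an isomorphism on \'etale cohomology with coefficients in $\FF_p$.

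For a profinite group $H$, the simplicial scheme $\Spec C(H^\bullet,K)$ therefore has \'etale cohomology
\[ H^*(H,\FF_p)\otimes H^*(K,\FF_p). \]
A continuous representation $H\to GL_m(K)$ is a vector bundle on this simplicial scheme. After trivializing $\mu_p$ by $\zeta_p$, it has Chern classes in the ring above. Let $\nu_i$ be the $i$th Newton polynomial in the Chern classes. It is additive in the representation, and equals $c_1^i$ on a character.

Consider the inclusion $\iota\colon A\to K^\times$. The class $c_1(\iota)$ is its image under the Kummer boundary map. We find its three K\"unneth components.
\begin{itemize}
\item The component in $H^0(A)\otimes H^2(K)$ is zero, by restriction to the trivial group.
\item The component $\Theta\in H^1(A)\otimes H^1(K)=\Hom(A,K^\times/p)$ is the natural map, up to sign. One sees this by pulling back along homomorphisms $\ZZ\to A$.
\item The component in $H^2(A)=\FF_pb\oplus\Lambda^2H^1(A)$ can be computed over $\overline K$. It pulls back to zero along every homomorphism $\ZZ^2\to A$, since characters $\ZZ^2\to\overline K^\times$ have $p$th roots. So it is a multiple of $b$. It is nonzero on $C_p$, because $\mu_{p^2}\to\mu_p$ does not split.
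\end{itemize}
Thus $c_1(\iota)=\epsilon b+\Theta$ with $\epsilon\in\FF_p^\times$.

The field $K$ splits $\DD$. This gives a representation $\SS\to GL_n(K)$ whose restriction to $A$ is $\bigoplus_{\sigma\in\Gamma}\iota\circ\sigma$. Its class $\nu_i$ restricts to $\sum_\sigma\sigma^*(\epsilon b+\Theta)^i$, with $\sigma$ acting on the factor $H^*(A)$. For $i=n$ the component along $H^0(K)$ is $nc$.

The component along $H^1(K)$ is $i\epsilon^{i-1}\sum_\sigma\sigma^*(b^{i-1}\Theta)$. Since $A/p\to K^\times/p$ is injective, every $a\in H^1(A,\FF_p)$ is obtained from $\Theta$ by a linear functional on $H^1(K)$. Hence $\sum_\sigma\sigma^*(b^{i-1}a)$ comes from $\SS$ whenever $1\leq i\leq n$. Taking $a=y_i$ gives $nx_i$, and taking $a=h$ with $i=n$ gives $nx'$.
\end{proof}

\subsection{The missing class}
Consider the monomial
\[ \theta=x'x_1\cdots x_n\,c^{-1}=h\,y_1\cdots y_n\,b^{\,n(n-1)/2-1}\in\tH^{n^2-1}(\SS,\FF_p). \]

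\begin{proposition}\label{prop:missing}
The image of $H^{n^2-1}(\SS,\FF_p)\to\tH^{n^2-1}(\SS,\FF_p)$ is spanned by the monomials of \eqref{eq:tateS} in this degree other than $\theta$.
\end{proposition}
\begin{proof}
The product of all the exterior generators has degree $n^2+2n-1$. Any other product of them has smaller degree. So a monomial of degree $n^2-1$ other than $\theta$ involves a nonnegative power of $c$, and lies in the image by Lemma~\ref{lem:chern}. It remains to show that the image is a proper subspace.

Take $U=1+p\cO_\DD$ and $Q=\SS/U$, and let $C=R\Gamma(U,\FF_p)$. Conjugation on $\DD$ has determinant one, so $Q$ acts trivially on $H^{n^2}(U,\FF_p)=\FF_p$. The cup product then gives a $Q$-equivariant equivalence $C\simeq C^\vee[-n^2]$. Consequently the norm $C_{hQ}\to C^{hQ}$ in degree $n^2$ is the linear dual of the norm in degree $0$. The latter is zero, because $H^0(\SS,\FF_p)=\FF_p$ injects into the nonzero ring \eqref{eq:tateS}. Since $H^{n^2}(C_{hQ})=\FF_p$, the norm sequence becomes an exact sequence
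\[ H^{n^2-1}(\SS,\FF_p)\to\tH^{n^2-1}(\SS,\FF_p)\to\FF_p\to0.\qedhere \]
\end{proof}

\section{Sharpness of the vanishing lines}

The Farrell--Tate differentials for $\GG$ are described in \cite[Section 4]{BLLLSZ}. We need the first of them in terms of generators whose reductions modulo $\mm$ are known exactly, so we derive it again in that form.

The subgroup $\mu_{p-1}$ is central in $\GG$, so $\tH^*(\GG,\E_t)=0$ unless $2n$ divides $t$. Put
\[ R=\bigoplus_{2n\mid t}\tH^*(A,\E_t). \]
The pro-$p$ group $A$ acts trivially on $\E_t/\mm$. Reduction is therefore an $N$-equivariant map
\[ \varphi\colon\tH^*(A,\E_t)\to\tH^*(A,\FF_p)\otimes\E_t/\mm . \]

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}
\item $R=k[b^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha,y_1,\dots,y_n)$.
\item Up to units of $\E_*/\mm$, we have $\varphi(\alpha)=h$ and $\varphi(\beta)=b$. In particular $\varphi$ is injective on $R$.
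\item In $\tE_*(A)$ the classes $\alpha$, $\beta$ and $y_i$ are permanent cycles, and $d_{2n+1}(b)$ is a nonzero scalar multiple of $\alpha b^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\tH^*(C_p,\E_*)$ the unit $b$ is a scalar multiple of $\beta\delta^{-n}$. So the part of this ring in internal degrees divisible by $2n$ is $k[b^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha)$. The classes $b$, $\beta$ and $\alpha$ extend to $A$. Hence the spectral sequence
\[ H^*(A',\tH^*(C_p,\E_t))\Longrightarrow\tH^*(A,\E_t) \]
has trivial coefficients and collapses in these degrees.

(2) Modulo $\mm$, the cocycle $t_1$ restricts to a nonzero homomorphism on $A$ that is trivial on $1+\pi^2\cO_K$. It is therefore a multiple of $h$. The cocycles that represent $\beta$ and $\gamma$ then reduce to nonzero multiples of the Bockstein of $h$.

(3) Let $A_i$ be the kernel of $y_i\colon A\to\ZZ_p$, and let $g$ generate $A/A_i$. Then $y_i$ detects the boundary of $1$ in the fiber sequence $\E^{hA}\to\E^{hA_i}\xrightarrow{g-1}\E^{hA_i}$, so it is a permanent cycle; compare \cite[Section 8]{DH}.

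By the proof of (2) and the injectivity of $\varphi$, the class $\gamma$ restricts to a nonzero scalar multiple of $\beta^pb^{1-p}$. Elements of $k$ are cycles, being $p$th powers. Toda's differential and the Leibniz rule now give the formula for $d_{2n+1}(b)$.
\end{proof}

By Lemma~\ref{lem:R}(1) and \eqref{eq:invariants}, $\tE_2(\GG)$ is concentrated in internal degrees $t\equiv0,2n\pmod{2pn}$. A differential $d_\ell$ raises $t$ by $\ell-1$, and $d_\ell=0$ for $\ell>2n^2+1$ by Corollary~\ref{cor:p-1}. This has the following consequence.
\begin{equation}\label{eq:sparse}
\parbox{0.85\textwidth}{A class of $\tE_*(\GG)$ with $t\equiv2n\pmod{2pn}$ can only be hit by $d_{2n+1}$, and can only support $d_{2n^2+1}$.}
\end{equation}

Now fix $w\equiv1\pmod{p^2}$ and put $t=2(p^n-1)w$. The element $v_n^w$ is a $\GG$-invariant basis of $\E_t/\mm$. Define
\[ \lambda\colon\tH^{n^2-1}(\GG,\E_t)\to k \]
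by restricting to $A$, applying $\varphi$, and taking the coefficient of $\theta\otimes v_n^w$.

\begin{proposition}\label{prop:functional}
The map $\lambda$ is nonzero. It vanishes on the image of $H^{n^2-1}(\GG,\E_t)$ and on all boundaries in $\tE_*(\GG)$.
\end{proposition}
\begin{proof}
We have $t/2n=(1+p+\dots+p^{n-1})w\equiv1+p\pmod{p^2}$. So $t=2n+2pnl$ with $l\equiv1\pmod p$. By Lemma~\ref{lem:R}, the group $\tH^{n^2-1}(A,\E_t)$ has a basis of monomials $\alpha\beta^lb^jy_S$, for subsets $S\subseteq\{1,\dots,n\}$. Such a monomial reduces to a nonzero multiple of $h\,y_S\,b^{l+j}\otimes v_n^w$. The only one that contributes to $\theta$ has $S=\{1,\dots,n\}$ and
\begin{equation}\label{eq:j}
j=\frac{n(n-1)}2-1-l\equiv-1\pmod p .
\end{equation}

In particular $\theta\otimes v_n^w$ lies in the image of $\varphi$. It is $N$-invariant and $\varphi$ is injective, so its preimage is $N$-invariant. By \eqref{eq:invariants}, $\lambda\neq0$.

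The reduction of a class in $H^{n^2-1}(\GG,\E_t)$ restricts to an element of $H^{n^2-1}(\SS,\FF_p)\otimes kv_n^w$. So $\lambda$ vanishes on it by Proposition~\ref{prop:missing}.

By \eqref{eq:sparse}, the only boundaries in this bidegree are $d_{2n+1}$-boundaries. By Lemma~\ref{lem:R}(3), $d_{2n+1}(\beta^lb^my_S)$ is a scalar multiple of $m\,\alpha\beta^lb^{m+p-1}y_S$. The restriction of a boundary to $A$ therefore involves only monomials with $j\not\equiv-1\pmod p$. By \eqref{eq:j}, $\lambda$ vanishes on it.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $p$ be odd and $n=p-1$.
\begin{enumerate}
\item $E_{2n^2+2}^{3n^2,\,t+2n^2}(\GG)\neq0$ whenever $t=2(p^n-1)w$ with $w\equiv1\pmod{p^2}$.
\item $E_\infty^{2n^2+n,\,*}(N)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $r=2n^2+1$.

(1) Choose $x\in\tH^{n^2-1}(\GG,\E_t)$ with $\lambda(x)\neq0$. By \eqref{eq:sparse} it survives to $\tE_r(\GG)$. The class $d_r(x)$ is the image of an element of $\pi_*T^{t+2n^2}(\one)$ of filtration $3n^2$. This element lifts to $F(\one)$ by Lemma~\ref{lem:compare}, and so defines a permanent cycle
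\[ z\in E_2^{3n^2,\,t+2n^2}(\GG). \]

Suppose that $z$ is zero on $E_{r+1}(\GG)$. Then $z=d_r(\tilde x)$ in $E_r(\GG)$ for some $\tilde x\in H^{n^2-1}(\GG,\E_t)$, possibly zero. Hence $d_r(x-\tilde x)=0$ in $\tE_r(\GG)$. Since $\tE_{r+1}(\GG)=0$, the class $x-\tilde x$ is a boundary. Proposition~\ref{prop:functional} gives $\lambda(x)=\lambda(\tilde x)=0$, a contradiction.

(2) By Theorem~\ref{thm:symonds}, $\tE_*(N)\cong\tE_*(\GG)$. Put $m=n(n-1)/2$ and $t'=t-2pnm$, and define
\[ \lambda'\colon\tH^{n-1}(N,\E_{t'})\to k,\qquad\lambda'(x)=\lambda(\beta^mx). \]
As $\beta$ is an invertible permanent cycle, $\lambda'$ is nonzero and vanishes on boundaries. By Lemma~\ref{lem:R}(2), $\lambda'(x)$ is, up to a unit, the coefficient of $hy_1\cdots y_nb^{-1}$ in $\varphi(x)$. So $\lambda'$ also vanishes on the image of $H^{n-1}(N,\E_{t'})$.

Since $\dim N=n$, the argument for (1) gives a permanent cycle that is nonzero in $E_{r+1}^{2n^2+n,\,*}(N)$. The group $N$ contains $\mu_{p-1}$, so every later differential has length at least $2n^2+2n+1$. Such a differential cannot reach filtration $2n^2+n$.
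\end{proof}

\end{document}
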